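\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\leg}{\Lambda}
\newcommand{\Aug}{\mathcal{A}\mathsf{ug}}
\newcommand{\kk}{\Bbbk}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\act}{\mathfrak{a}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mcq}{\mathcal{Q}}
\newcommand{\mcu}{\mathcal{U}}
\newcommand{\pF}{\mathcal{P}_{\mathrm F}}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\CH}{CH}

\numberwithin{equation}{section}
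\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Strong Relative CY Structures in All Dimensions]{Strong Relative Calabi-Yau Structures for Augmentation Categories in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Legendrian submanifold, augmentation category, cyclic homology, Calabi-Yau structure}
\subjclass[2020]{53D42; 53D37, 18G70}

\begin{abstract}
Ma and Sabloff constructed a weak relative Calabi-Yau structure on the projection from the augmentation category of a Legendrian knot in $\rr^3$, over $\mathbb{F}_2$, to the Morse category of the knot. We construct a strong relative Calabi-Yau structure for every closed Legendrian in the contactization of a Liouville manifold, over any commutative ring, assuming a spin structure outside of characteristic $2$. No displaceability is required: the boundary category has a second summand, the Fukaya category of the Lagrangian projection. Over a field, the projection to the Morse category alone is Calabi-Yau, weakly or strongly, exactly when that summand vanishes. This is the case for all horizontally displaceable Legendrians.
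\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and Goals}

The linearized Legendrian Contact Homology of a Legendrian $\leg$ behaves like the cohomology of a manifold with boundary $\leg$. Sabloff \cite{sabloff} found the corresponding Poincar\'e-Lefschetz duality for knots in $\rr^3$. Ekholm, Etnyre, and Sabloff \cite{eesa} extended it to Legendrians in a contactization $P\times\rr$ that are \dfn{horizontally displaceable}, meaning that a Hamiltonian isotopy of $P$ moves the Lagrangian projection off itself.

The linearized complexes fit together into the $A_\infty$ categories $\Aug_\pm(\leg)$ of \cite{bc,nrssz}, and Ma and Sabloff lifted duality to that level. For a knot in $\rr^3$ and coefficients in $\mathbb{F}_2$, they proved that the projection $\pi$ from $\Aug_+(\leg)$ to a Morse-theoretic quotient $\mcc(\leg)$ has a weak right relative Calabi-Yau (CY) structure of dimension $2$ \cite[Theorem 1.1]{ms}, in the sense of Brav and Dyckerhoff \cite{bd}. They anticipate three extensions \cite[\S1.2]{ms}: to other coefficient rings, to horizontally displaceable Legendrians of higher dimension, and to a strong structure, that is, one defined on cyclic rather than Hochschild homology. Our goal is to prove all three together, and to determine what happens when $\leg$ is not displaceable.

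\subsection{Results}

Let $P$ be a Liouville manifold of dimension $2n$, and let $\leg\subset P\times\rr$ be a closed Legendrian, not necessarily connected, in general position as in Section~\ref{sec:dga}. This covers $\rr^{2n+1}$ and the $1$-jet spaces of closed manifolds. There are two functors out of the augmentation category:
\[
\mcc(\leg)\xleftarrow{\ \pi\ }\Aug_+(\leg)\xrightarrow{\ \jmath\ }\mcf(\leg).
\]
The Morse category $\mcc(\leg)$ is the quotient by the long Reeb chords, as in \cite{ms}. The category $\mcf(\leg)$ is the Fukaya category of the immersed Lagrangian projection of $\leg$, with augmentations serving as bounding cochains. We write $\mcc(\leg)\oplus\mcf(\leg)$ for the category with the same objects whose morphism spaces are the direct sums. The definitions are in Section~\ref{sec:cat}, where we also check that they recover the functor of \cite{ms} for knots.

\begin{thm}\label{thm:main}
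Let $\leg\subset P\times\rr$ be a closed Legendrian of dimension $n$ and let $\kk$ be a commutative ring. If $2\neq0$ in $\kk$, assume that $\leg$ is oriented and spin. Then the functor
\[
(\pi,\jmath):\Aug_+(\leg)\to\mcc(\leg)\oplus\mcf(\leg)
\]
over $\kk$ has a strong right relative Calabi-Yau structure of dimension $n+1$.
\end{thm}

\begin{cor}\label{cor:disp}
If, in addition, $\leg$ is horizontally displaceable, then $\pi:\Aug_+(\leg)\to\mcc(\leg)$ has a strong right relative Calabi-Yau structure of dimension $n+1$. In particular, this holds in $\rr^{2n+1}$.
\end{cor}

The next theorem gives the exact hypothesis under which the summand $\mcf(\leg)$ may be omitted.

\begin{thm}\label{thm:sharp}
In the setting of Theorem~\ref{thm:main}, let $\kk$ be a field. The following are equivalent:
\begin{enumerate}
\item[(a)] $\pi$ has a strong right relative Calabi-Yau structure of dimension $n+1$.
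\item[(b)] $\pi$ has a weak right relative Calabi-Yau structure of some dimension.
\item[(c)] For every object $X$, the image of $H^*\Hom_+(X,X)$ in $H^*\mcc(X,X)$ has half the dimension of $H^*\mcc(X,X)$.
\item[(d)] For every object $X$, the Floer cohomology $H^*\mcf(X,X)$ vanishes.
\end{enumerate}
\end{thm}

\begin{rem}
All three results hold for any set of finite rank representations of the Chekanov-Eliashberg algebra in place of the set of augmentations, and we prove them in that form. The conditions of Theorem~\ref{thm:sharp} can fail. For instance, if $\leg$ has no Reeb chords, then $\pi$ and $\jmath$ are isomorphisms and the functor in Theorem~\ref{thm:main} is a diagonal.
\end{rem}

We now place these results among earlier work. For knots in $\rr^3$, Chen \cite{chen} obtained the duality of $A_\infty$ bimodules over any commutative ring, independently of \cite{ms}. Kuo and Li \cite{kl} constructed strong relative CY structures for compactly supported sheaves with microsupport on a Legendrian in a cosphere bundle, with no displaceability assumption. Through \cite{nrssz}, their theorem yields a strong structure on the functor from $\Aug_+(\leg)$ to local systems for links in $\rr^3$, so we claim no novelty for that case. Through Legendrian surgery it also applies to modules over certain Chekanov-Eliashberg algebras in higher dimensions, though they point out that the comparison with the morphisms of $\Aug_+$ is missing there. Legout \cite{legout} constructed a weak smooth CY structure on the algebra of a horizontally displaceable sphere. Dimitroglou Rizell and Legout \cite{drl} have announced a weak relative smooth structure, derived from the acyclicity of a Rabinowitz Floer complex; condition (d) is a linearized counterpart of their hypothesis. For the Fukaya category of embedded compact Lagrangians, the strong CY structure is due to Ganatra \cite{ganatra}.

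Our proof uses neither sheaves nor surgery. We take infinitely many pushoffs of $\leg$ and count only those polygons whose sides lie on \emph{distinct} pushoffs. These counts can be made cyclically symmetric with no equivariant transversality, because no rotation preserves the labels. As in \cite{sabloff,eesa}, action divides the corners into three groups. We show that this makes the augmentation category a Lagrangian subspace of $\mcc\oplus\mcf$, much as in Seidel's boundary algebras \cite{seidel:lef}. The algebraic part of the paper then shows that words with distinct labels are enough to compute cyclic homology in every characteristic.

The theorems are existence statements. We do not compare our class with the particular classes of \cite{chen,kl,ms}, nor do we study its behavior under Legendrian isotopy.

\subsection{Plan of the Paper}

Section~\ref{sec:dga} fixes the geometric setting. Section~\ref{sec:pre} explains how partially defined $A_\infty$ operations determine a category, and Section~\ref{sec:cy} proves the algebraic criterion for a strong structure. The polygon counts are set up in Section~\ref{sec:copies} and assembled into categories in Section~\ref{sec:cat}. The theorems are proved in Section~\ref{sec:proof}. \emph{Until Section~\ref{ssec:rings}, $\kk$ is a field.}

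\section{DGAs and Representations}\label{sec:dga}

This section records our conventions for the Chekanov-Eliashberg differential graded algebra (DGA) in $P\times\rr$, which was constructed in \cite{ees}.

\subsection{Corners and Disks}

Let $(P,\theta)$ be the completion of a Liouville domain, and give $P\times\rr$ the contact form $dz+\theta$. We assume that the projection $L\subset P$ of $\leg$ has only transverse double points. A \dfn{corner} from a Legendrian $\leg'$ to a Legendrian $\leg''$ is a pair $x=(p,q)\in\leg'\times\leg''$ of points with the same projection. Its \dfn{action} is $\act(x)=z(p)-z(q)$, and its reverse is $\bar x=(q,p)$. The Reeb chords of $\leg$ are the corners from $\leg$ to itself of positive action.

Fix a $\zz/\rho$-grading of $L$ for some $\rho\geq0$. If $2\ne0$ in $\kk$, also fix an orientation and a spin structure on $\leg$, and require that $\rho$ be even and that parity be given by the orientation. One may always take $\rho=1$ in characteristic $2$, and $\rho=2$ otherwise. A transverse corner $x$ has an \dfn{orientation line} $o_x$, a rank one $\kk$-module placed in the Floer degree of $x$. For a Reeb chord $a$, this degree is $|a|+1$. We use the signs of Lagrangian Floer theory, recalled in Section~\ref{ssec:cyclic}.

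Fix a compatible almost complex structure $J$ on $P$, of contact type at infinity. A \dfn{pure disk} is a non-constant $J$-holomorphic disk together with a lift of its boundary to $\leg$ which, read counterclockwise, jumps up along one Reeb chord and down along finitely many others. We assume that $J$ is \dfn{regular} for $\leg$, meaning that the spaces of pure disks are transversely cut out. Such a $J$ exists after a small perturbation of $\leg$, and the rigid pure disks define the differential of the DGA \cite{ees}.

\subsection{Representations}

\begin{defn}\label{defn:rep}
A \dfn{representation} $X=(E,\varepsilon)$ consists of a local system $E$ of free $\kk$-modules of finite rank on $\leg$ and, for each Reeb chord $a=(p,q)$, an element $\varepsilon(a)\in\Hom(E_p,E_q)\otimes o_a$ of degree $1$, subject to the following condition. Weight each rigid pure disk by the signed composite of the parallel transports along its boundary and the maps $\varepsilon$ at its downward jumps. Then the weights of the disks with any given upward jump sum to zero.
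\end{defn}

The condition says that $\varepsilon\circ\partial=0$. Augmentations, with coefficients in the fundamental group or with base points as in \cite{nrssz}, give the representations of rank one; see \cite{cns} for higher rank in $\rr^3$. We fix a set $S$ of representations, such as the set of all augmentations.

\section{$A_\infty$ Pre-Categories}\label{sec:pre}

Our polygon counts will define operations only for some sequences of objects. Kontsevich and Soibelman \cite{ks:torus} called such structures pre-categories, and Efimov \cite{efimov} proved that they can be replaced by categories. We need a strictly functorial replacement in a special case, which we construct directly.

Composition is written from left to right. Operations act on the shifted spaces $V(A,B)=\mcp(A,B)[1]$, so that all signs are Koszul signs. Categories are cohomologically unital unless we say that they are strictly unital. As in \cite{ms}, a functor is \dfn{na\"ive} if its higher terms vanish.

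\subsection{Definitions}

Let $I$ be a countably infinite set. An object is a pair $X_i=(X,i)\in S\times I$, and $i$ is its \dfn{index}. A sequence of objects is \dfn{transverse} if its indices are pairwise distinct.

\begin{defn}
A \dfn{pre-category} $\mcp$ consists of graded vector spaces $\mcp(A,B)$ for transverse pairs and degree $1$ maps
\[
b_k:V(A_0,A_1)\otimes\cdots\otimes V(A_{k-1},A_k)\to V(A_0,A_k),\qquad k\ge1,
\]
for transverse sequences, satisfying
\begin{equation}\label{eq:ainf}
\sum b_{r+1+t}(1^{\otimes r}\otimes b_s\otimes1^{\otimes t})=0.
\end{equation}
For all $X$ and $i\ne j$, we require a \dfn{quasi-unit} $e_{ij}\in\mcp(X_i,X_j)$: a cocycle of degree $0$ such that multiplication by $e_{ij}$ on either side is a quasi-isomorphism whenever it is defined. A \dfn{morphism} of pre-categories is a family of degree $0$ linear maps preserving the $b_k$ and the $e_{ij}$.
\end{defn}

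\begin{lem}\label{lem:H}
There is a unital graded category $\mch$ with object set $S$, and there are isomorphisms $H\mcp(X_i,Y_j)\cong\mch(X,Y)$ for $i\ne j$, compatible with all products that are defined.
\end{lem}

\begin{proof}
Consider families of maps $\eta:H\mcp(Z_p,X_i)\to H\mcp(Z_p,Y_j)$, defined for all $Z$ and all but finitely many $p$, that commute with left multiplication. Identify two families that agree for all but finitely many $p$. These are the morphisms of a unital graded category $\mch$ on $S\times I$, and right multiplication gives multiplicative maps $H\mcp(X_i,Y_j)\to\mch(X_i,Y_j)$.

These maps are injective because $e_{pi}x=0$ implies $x=0$. Given $\eta$, pick $p\neq i,j$ in its domain and solve $e_{pi}x=\eta(e_{pi})$. For almost all $q$, every $z\in H\mcp(Z_q,X_i)$ has the form $z'e_{pi}$, and then $\eta(z)=z'e_{pi}x=zx$. So the maps are surjective. Finally, the quasi-units are invertible in $\mch$, so we may use them to identify all of the objects $X_i$ with one of them.
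\end{proof}

\subsection{The Envelope}

A \dfn{block} $[x_1|\cdots|x_a]$, with $a\ge1$, is a tensor of \dfn{letters} $x_r\in V(A_{r-1},A_r)$ along a transverse sequence $A_0,\dots,A_a$. Blocks form a dg cocategory under the bar differential and deconcatenation. The \dfn{envelope} $\mcu=\mcu(\mcp)$ is its reduced cobar construction. Explicitly, $\mcu(A,B)$ is spanned by non-empty composable strings of blocks, each shifted by $[-1]$. The product is concatenation, and the differential either applies some $b_k$ inside a block or cuts a block in two. An index may recur in different blocks, so $\mcu(A,B)$ is defined for all $A$ and $B$.

The envelope is a dg category without strict units, and it is functorial in $\mcp$. The maps $\iota_k(x_1,\dots,x_k)=[x_1|\cdots|x_k]$ satisfy the $A_\infty$ functor equations along transverse sequences.

\begin{lem}\label{lem:env}
There are multiplicative isomorphisms $H\mcu(X_i,Y_j)\cong\mch(X,Y)$ for all $i$ and $j$. For $i\neq j$, the map $\iota_1$ induces the isomorphism of Lemma~\ref{lem:H}.
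\end{lem}

\begin{proof}
Filter $\mcu$ by \dfn{weight}, the number of letters minus the number of blocks. The first page of the spectral sequence is $\mcu(H\mcp)$, where $H\mcp$ has only the operation $b_2$. Let $c:\mcu(H\mcp)(X_i,Y_j)\to\mch(X,Y)$ multiply the letters of a string of weight zero and kill all other strings. This is a surjective chain map. It suffices to show that its kernel is acyclic, as the spectral sequence then collapses onto weight zero, where $c$ is multiplicative.

Let $w$ be a cycle in the kernel, and choose an index $p\ne i,j$ that does not occur in $w$. Let a prime denote the operation of changing the initial index of a string from $i$ to $p$, using Lemma~\ref{lem:H}. Let $e\in H\mcp(X_i,X_p)$ correspond to $1_X$. On strings that avoid $p$, set
\[
h\bigl([x_1|x_2|\cdots|x_a]\,v\bigr)=[e|x_1'|x_2|\cdots|x_a]\,v .
\]
All terms of $dh+hd$ cancel, except for the one that multiplies $e$ with $x_1'$ and the one that cuts between them. Hence $w$ is homologous to $[e]w'$.

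The cycle $w'$ lies in the subcomplex $D\subset\mcu(H\mcp)(X_p,Y_j)$ of strings in which $p$ occurs only at the start. The one-letter strings form a subcomplex of $D$ that $c$ maps isomorphically to $\mch(X,Y)$. Filter the quotient by the number of letters, so that the differential only cuts. Since $p$ is not repeated, inserting or removing a cut after the first letter always produces an allowed string. The quotient is therefore acyclic, and $c|_D$ is a quasi-isomorphism. As $c(w')=0$, the cycles $w'$, $[e]w'$, and $w$ are boundaries. A primitive of $w$ may be taken to have positive weight, so it lies in the kernel of $c$.
\end{proof}

\subsection{Completions}

To compare the envelope with other constructions, suppose that $I$ is totally ordered and either has no greatest element or has no least element. The \dfn{directed category} $\mco=\mco(\mcp)$ has morphism spaces $\mcp(X_i,Y_j)$ for $i<j$, strict identities, and no other morphisms. It requires only the operations and quasi-units along increasing sequences. When only these are given, we call $\mcp$ a \dfn{directed pre-category}.

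\begin{defn}
A \dfn{completion} of $\mcp$ is a strictly unital functor $G:\mco\to\mca$ such that
\begin{enumerate}
\item $G$ is a quasi-isomorphism on $\mco(X_i,Y_j)$ whenever $i<j$, and
\item for each $p\in I$, every object of $\mca$ is isomorphic in $H^0\mca$ to some $G(Z_p)$.
\end{enumerate}
\end{defn}

We use the bar model for the localization $\mcd[W^{-1}]$ of a strictly unital category at a family $W$ of degree $0$ cocycles; see \cite{lo} and \cite[\S3.1]{gps}. It is functorial in $(\mcd,W)$ and makes the elements of $W$ invertible. It comes with an exact, sum-preserving functor $M\mapsto M[W^{-1}]$ on modules that sends $\mcd(-,Y)$ to $\mcd[W^{-1}](-,Y)$. The natural map $M\to M[W^{-1}]$ is a quasi-isomorphism when $M$ is \dfn{local}, that is, when $W$ acts on $M$ by quasi-isomorphisms. Below, $W$ is the family of quasi-units $e_{ij}$ with $i<j$, or its image under a functor. We write $\mcu^+$ for $\mcu$ with strict identities adjoined.

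\begin{lem}\label{lem:compl}
Let $\mcp$ be a directed pre-category.
\begin{enumerate}
\item The functor $\mco\to\mco[W^{-1}]$ is a completion.
\item For any completion $\mca$, the functors $\mco[W^{-1}]\to\mca[W^{-1}]\leftarrow\mca$ are quasi-equivalences.
\item If $\mcp$ is a pre-category, then $\mcu\to\mcu^+[W^{-1}]$ is a quasi-equivalence and $\iota:\mco\to\mcu^+[W^{-1}]$ is a completion.
\end{enumerate}
\end{lem}

\begin{proof}
Passing to opposite categories if necessary, assume that $I$ has no greatest element.

(1) Choose a cofinal sequence $j=p_0<p_1<\cdots$, and let $M$ be the mapping telescope of the modules $\mco(-,Y_{p_r})$ along quasi-units. The map $\mco(-,Y_j)\to M$ becomes a quasi-isomorphism after localization. By the defining property of quasi-units, $M$ is local, and $\mco(X_i,Y_j)\to M(X_i)$ is a quasi-isomorphism for $i<j$. This gives the first condition for a completion. The second holds because $W$ has been inverted.

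(2) Multiplication by $G(e_{ij})$ is a quasi-isomorphism on morphisms into $G(Z_p)$ for $p>j$, and hence on morphisms into any object. So $G(e_{ij})$ is invertible. Representable modules over $\mca$ are thus local, and $\mca\to\mca[W^{-1}]$ is a quasi-equivalence. The other functor is a quasi-isomorphism on morphisms from $X_i$ to $Y_j$ for $i<j$ by (1), and every pair of objects is isomorphic to such a pair.

(3) By Lemma~\ref{lem:env}, the submodule $\mcu(-,B)\subset\mcu^+(-,B)$ is local. Let $\kk_B$ be the one-dimensional quotient. For $w\in W$ from $B$ to $B'$, the same lemma shows that the cone of $w:\mcu^+(-,B)\to\mcu^+(-,B')$ is quasi-isomorphic to $\kk_B[1]\oplus\kk_{B'}$. Localization kills this cone, so it kills every $\kk_B$. Therefore $\mcu(-,B)\to\mcu^+[W^{-1}](-,B)$ is a quasi-isomorphism. The last assertion now follows from Lemma~\ref{lem:env}.
\end{proof}

\section{Relative Calabi-Yau Structures}\label{sec:cy}

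In this section, we recall the definition of a strong relative CY structure and show how to obtain one from a pairing on a pre-category. The model is the correspondence between cyclic pairings and CY structures on $A_\infty$ algebras in \cite[\S10]{ks:notes}.

\subsection{Cyclic Homology and Traces}

For an $A_\infty$ category $\mca$, let
\[
C(\mca)=\bigoplus_{k\ge1}\ \bigoplus_{A_1,\dots,A_k}V(A_1,A_2)\otimes\cdots\otimes V(A_k,A_1)
\]
be the space of \dfn{closed words}. It carries the Hochschild differential $b$, the bar differential $b'$, the rotation $t$, and the operator $N=1+t+\cdots+t^{k-1}$ on words of length $k$. These satisfy $b(1-t)=(1-t)b'$ and $b'N=Nb$. The \dfn{cyclic complex} $\CC(\mca)$ is the direct sum total complex of
\begin{equation}\label{eq:bicomplex}
(C,-b)\xleftarrow{1-t}(C,b')\xleftarrow{N}(C,-b)\xleftarrow{1-t}(C,b')\xleftarrow{N}\cdots,
\end{equation}
where the degrees in column $r\geq0$ are shifted by $[r-1]$. Column $0$ is the Hochschild complex $\CH(\mca)$, and it contains each $\mca(A,A)$. The $b'$ columns are acyclic. Both $\CH$ and $\CC$ are functorial and take quasi-equivalences to quasi-isomorphisms; see \cite[Chapter 2]{loday} and \cite[\S3]{ganatra}.

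\begin{defn}[\cite{bd}]\label{defn:cy}
Let $F:\mca\to\mcb$ be a na\"ive functor between categories whose morphism complexes are perfect. Write $\cone(F)(A,B)$ for the cone of $\mca(A,B)\to\mcb(FA,FB)$. A \dfn{strong right relative Calabi-Yau structure of dimension $n+1$} on $F$ is a chain map
\[
\tau:\cone\bigl(\CC(\mca)\to\CC(\mcb)\bigr)\to\kk[-n]
\]
such that, for all objects $A$ and $B$ of $\mca$, multiplication followed by $\tau$ defines pairings
\begin{align}
\mcb(FA,FB)\otimes\mcb(FB,FA)&\to\kk[-n],\label{eq:pair1}\\
\cone(F)(A,B)\otimes\mca(B,A)&\to\kk[-n]\label{eq:pair2}
\end{align}
whose adjoints are quasi-isomorphisms. A \dfn{weak} structure is defined in the same way with $\CH$ in place of $\CC$.
\end{defn}

The two adjoints are the linear terms of the middle and right vertical maps in the diagram of bimodules used in \cite{bd} and \cite[Definition 4.1]{ms}, and the Five Lemma takes care of the left one. So this is the usual non-degeneracy condition. A strong structure restricts to a weak one, and both pass along commutative squares of quasi-equivalences.

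\subsection{Transverse Words}

A closed word is \dfn{transverse} if $A_1,\dots,A_k$ is a transverse sequence. For a pre-category $\mcp$, let $T$ be the span of the transverse closed words of length at least $2$. Give it the differential $b'$, omitting the term that applies an operation to the whole word. Every remaining term is defined in $\mcp$. The identity $b'N=Nb$ holds modulo words of length one, so we obtain a complex
\[
K(\mcp)=T/NT.
\]
We define $K(\mcu)$ in the same way.

Transverse closed words of all lengths in $\mcu$ are preserved by $b$, $b'$, and $t$, so they span a subcomplex $\CC_{\mathrm{tr}}(\mcu)\subset\CC(\mcu)$. A superscript $\geq r$ denotes the quotient by the columns before column $r$.

\begin{lem}\label{lem:zigzag}
There are quasi-isomorphisms, natural in $\mcp$,
\begin{equation}\label{eq:zigzag}
K(\mcp)\xrightarrow{\ \hat\iota\ }K(\mcu)\longleftarrow\CC^{\ge1}_{\mathrm{tr}}(\mcu)\longrightarrow\CC^{\ge1}(\mcu)\longrightarrow\CC^{\ge2}(\mcu)=\CC(\mcu)[2].
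\end{equation}
\end{lem}

\begin{proof}
We treat the four arrows in order.

The map $\hat\iota$ cuts a word into at least two pieces in all possible ways and applies $\iota$ to each piece. It commutes with $b'$ by the functor equations for $\iota$, which are needed only for proper subwords. The element $\hat\iota(Nw)$ is the sum over all ways to cut the cyclic word $w$ into at least two pieces and to choose a first piece, so it lies in the image of $N$. In each length, $K$ is a direct sum of tensor products of morphism complexes, taken over all but one rotation of each cyclic sequence of objects. Filtering by length and applying Lemma~\ref{lem:env} shows that $\hat\iota$ is a quasi-isomorphism.

The second arrow is the projection of column $1$ to its quotient by the image of $N$. This quotient is $K(\mcu)$, since $N=1$ on words of length one. The group $\zz/k$ freely permutes the transverse sequences of length $k$. Thus the transverse words of length $k$, with the differential $b_1$, form a complex of $\kk[\zz/k]$-modules induced from the trivial subgroup. Hence the rows of \eqref{eq:bicomplex} are exact in positive columns, in any characteristic. Filtering by length shows that the second arrow is a quasi-isomorphism.

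For the third arrow, it suffices to work one column at a time. Filtering by length and using Lemma~\ref{lem:env}, we may replace $\mcu$ by the graded category with morphism spaces $\mch(X,Y)$ from $X_i$ to $Y_j$. The $b'$ columns are acyclic on both sides. Indeed, given a cycle, choose an index $p$ that it does not use. In the notation of the proof of Lemma~\ref{lem:env}, the operation $x_1\otimes x_2\otimes\cdots\mapsto e\otimes x_1'\otimes x_2\otimes\cdots$ produces a primitive, up to sign, and it preserves transversality.

Let $M_\bullet$ be the Hochschild simplicial vector space of $\mch$, and let $\mathrm{Inj}_k\subset I^{k+1}$ be the set of sequences with distinct entries. The inclusion of $b$ columns is
\[
M_k\otimes\kk[\mathrm{Inj}_k]\subset M_k\otimes\kk[I^{k+1}],\qquad k\geq 0,
\]
where the $r$th face acts on $M_k$ and deletes the $r$th index. We claim that this is a quasi-isomorphism for every simplicial vector space $M$. If $M=\kk[\Delta^m]$, then both sides have the homology of a point: any reduced cycle bounds its cone with new first vertex $(0,p)$, where $p$ is an unused index. (For $m=0$, this is the familiar acyclicity of the complex of injective words on an infinite alphabet.) Every $M$ has a resolution by direct sums of the $\kk[\Delta^m]$, and both sides are exact and sum-preserving in $M$. The claim follows.

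The kernel of the last arrow is an acyclic $b'$ column.
\end{proof}

\subsection{Lagrangian Pre-Categories}

\begin{defn}
Let $\mcq$ be a pre-category whose morphism spaces have finite rank. A \dfn{cyclic pairing of dimension $n$} is a family of perfect pairings $\omega:V(A,B)\otimes V(B,A)\to\kk[2-n]$ such that, on transverse closed words,
\begin{equation}\label{eq:cyclic}
\omega(1+t)=0\qquad\text{and}\qquad\omega(b_k\otimes1+1\otimes b_k)=0\quad(k\geq1).
\end{equation}
An injective morphism $\mcp\subset\mcq$ is \dfn{Lagrangian} if $\mcp(A,B)$ is the annihilator of $\mcp(B,A)$ for every transverse pair.
\end{defn}

\begin{prop}\label{prop:tool}
Let $\mcp\subset\mcq$ be Lagrangian for a cyclic pairing of dimension $n$. Let $\mca$ and $\mcb$ be completions of $\mcp$ and $\mcq$, and let $F:\mca\to\mcb$ be a strictly unital na\"ive functor forming a commutative square with $\mco(\mcp)\to\mco(\mcq)$. Then $F$ has a strong right relative Calabi-Yau structure of dimension $n+1$.
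\end{prop}

\begin{proof}
The quasi-equivalences in Lemma~\ref{lem:compl} are natural, so we may replace $F$ by $\mcu(\mcp)\to\mcu(\mcq)$.

Extend $\omega$ by zero to words of length greater than two. The first equation in \eqref{eq:cyclic} says that it vanishes on $NT$, and the second says that it vanishes on $b'T$. It is therefore a chain map $K(\mcq)\to\kk[2-n]$. It vanishes on $K(\mcp)$, so $(0,\omega)$ is a chain map on $\cone(K(\mcp)\to K(\mcq))$. Define $\tau$ by transporting $(0,\omega)$ along the quasi-isomorphisms of cones induced by \eqref{eq:zigzag}.

We check non-degeneracy for a transverse pair $A,B$. This suffices, since every pair is isomorphic to a transverse one. Put $R(\mcp)=V(A,B)\otimes V(B,A)$, and view its elements as words in $\mcu$ through $\iota_1$. Define
\[
\mu:R(\mcp)\to\CC_{\mathrm{tr}}^{\ge1}(\mcu)
\]
by letting $\mu(w)$ be $w$ in column $1$ and $-b_2(w)$ in column $2$. It is a chain map because $Nb_2(w)=b_2(w)$ cancels the length one term of $b'(w)$, and it is natural in $\mcp$. Its projection to $K(\mcu)$ is $\hat\iota(w)$. Its projection to $\CC(\mcu)[2]$ is, up to sign, the product of the two letters.

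It follows that on $\cone(R(\mcp)\to R(\mcq))$, multiplication followed by $\tau$ is homotopic to $\pm(0,\omega)$. After restriction along the quasi-isomorphisms $\iota_1$, both \eqref{eq:pair1} and \eqref{eq:pair2} factor through this cone. Thus, up to shift and sign, \eqref{eq:pair1} is $\omega$. Likewise, \eqref{eq:pair2} is the quasi-isomorphism from the cone of $\mcp(A,B)\to\mcq(A,B)$ to the quotient, followed by
\[
\omega:\bigl(\mcq(A,B)/\mcp(A,B)\bigr)\otimes\mcp(B,A)\to\kk[-n].
\]
Both pairings given by $\omega$ are perfect at the chain level, the second because $\mcp$ is Lagrangian.
\end{proof}

\section{Pushoffs, Corners, and Polygons}\label{sec:copies}

We now build the pre-categories to which Proposition~\ref{prop:tool} will be applied. The analytic input is the standard transversality, compactness, and gluing theory for polygons with transverse corners \cite[\S\S8--9]{seidel:book}. Its version for exact immersions with augmentations, including continuation maps, is developed in \cite[\S\S4--5]{cdgg}.

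\subsection{The Pushoffs}\label{ssec:pushoffs}

Identify a neighborhood of $\leg$ with a neighborhood of the zero section of $J^1\leg$, preserving the contact forms. This identification covers a symplectic immersion of a disk bundle $D^*\leg$ into $P$. A small function $f$ on $\leg$ gives a \dfn{pushoff} $\leg_f=j^1f$ with projection $L_f$. Let $\ell$ be half of the least action of a Reeb chord of $\leg$, or $1$ if there are no chords. Put $\delta=\ell/100$, and write $\|\cdot\|$ for the $C^0$ norm.

Choose a convex neighborhood $\mcn$ of $0$ in $C^\infty(\leg)$, on which $\|f\|<\delta$, with two properties.
\begin{enumerate}
\item[(N1)] For $f\in\mcn$, the Legendrian $\leg_f$ has no pure disks of negative expected dimension. Its Reeb chords and its pure disks of expected dimension zero are transversely cut out and are the continuations of those of $\leg$.
\item[(N2)] For $f,g\in\mcn$, every corner from $\leg_f$ to $\leg_g$ is of one of three types. A \dfn{short} corner lies over a critical point of $f-g$ and has $|\act|\le\|f\|+\|g\|$. A \dfn{high} corner has $\act\ge\ell$, and a \dfn{low} corner has $\act\le-\ell$.
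\end{enumerate}
Property (N1) holds for small $\mcn$ by Gromov compactness and the implicit function theorem: as $f\to0$, disks of expected dimension at most zero cannot break, because $J$ is regular for $\leg$. For (N2), the two points of a corner either lie over the same point of $\leg$ or lie near the two ends of a Reeb chord. By (N1), a representation of $\leg$ is a representation of each $\leg_f$.

A family of pushoffs is in \dfn{general position} if the projections are pairwise transverse and no point of $P$ has three preimages in their disjoint union. Choose $f_1,f_2,\ldots\in\mcn$ in general position with
\begin{equation}\label{eq:summable}
f_i\to0\ \text{in } C^\infty\qquad\text{and}\qquad\sum_i\|f_i\|<\delta,
\end{equation}
and abbreviate $\leg_{f_i}$ and $L_{f_i}$ to $\leg_i$ and $L_i$. Our index set is $I=\nn$. For $X=(E,\varepsilon)$, $Y=(E',\varepsilon')$, and $i\neq j$, set
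\[
\pF(X_i,Y_j)=\bigoplus_{x=(p,q)}\Hom(E_p,E'_q)\otimes o_x,
\]
where the sum is over all corners from $\leg_i$ to $\leg_j$.

\subsection{Polygons}\label{ssec:polygons}

A \dfn{labeled disk} is a disk $D$ with one output puncture and $k\geq0$ input punctures on its boundary, with the following data.
\begin{itemize}
\item Each boundary arc carries a representation and a path $\zeta\mapsto f_\zeta\in\mcn$. The paths are constant near the punctures, and the two pushoffs at each puncture are in general position.
\item There is a family of compatible almost complex structures on $P$, parametrized by $D$. It equals $J$ over $\partial D$ and outside a compact subset of $P$, and it is translation invariant on strip-like ends.
\end{itemize}
A \dfn{polygon} is a holomorphic map $u:D\to P$, asymptotic to corners $x_1,\dots,x_k$ and $y$ at the punctures, together with a lift of each boundary point $u(\zeta)$ to $\leg_{f_\zeta}$. The lift is continuous except at finitely many \dfn{pure corners}, where it jumps down along Reeb chords $a_1,\dots,a_m$ of $\leg_{f_\zeta}$. The positions of the pure corners are free, and the data do not depend on them. By Stokes' Theorem,
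\begin{equation}\label{eq:stokes}
0\le\int u^*d\theta\le\act(y)-\sum_r\act(x_r)-\sum_s\act(a_s)+\lambda,
\end{equation}
where $\lambda$ is the total $C^0$ length of the paths $f_\zeta$.

We count a rigid polygon by composing, in counterclockwise order, the parallel transports, the inputs, and the maps $\varepsilon(a_s)$. We will use disks with constant and pairwise distinct pushoffs on their arcs, and disks with at most one input and moving boundary conditions, together with homotopies of the latter.

\begin{lem}\label{lem:analysis}
For generic data, these counts are finite and satisfy the same identities as the counts for embedded exact Lagrangians. That is, in a one-dimensional space of polygons, the ends that arise from the boundary of the family of labeled disks or from strip breaking have total weight zero.
\end{lem}

\begin{proof}
Varying the almost complex structure over the interior of $D$ makes non-constant polygons regular. The only constant polygons are the trivial strips. Others are excluded by general position, or by a generic choice of the non-constant paths. A trivial strip has no pure corners, again by general position.

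Inequality \eqref{eq:stokes} bounds the area and the number of pure corners, and the maximum principle confines the polygons to a compact set. So Gromov compactness applies. There are no sphere bubbles, by exactness. A node joining two different boundary arcs is one of the degenerations in the statement. Any remaining component belongs to a tree of $J$-holomorphic disks on a single $L_{f_\zeta}$, attached at a boundary point $\zeta$.

Consider a leaf of such a tree. All of its jumps are downward, except possibly at its attaching point. Its area is the sum of its jumps, so by stability it jumps upward at that point. It is not constant, for a constant disk at a double point with one upward jump has exactly one downward jump and is unstable. Thus it is a pure disk, and its neighbor jumps downward at their common node. By induction, the whole tree consists of pure disks and is attached at a pure corner.

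By (N1) and additivity of the index, each such disk costs at least one dimension. The only additional ends of a one-dimensional space therefore consist of a rigid polygon with one rigid pure disk attached at a pure corner. By gluing, each such pair occurs once. For a fixed polygon and pure corner, the weights of these ends sum to zero by Definition~\ref{defn:rep}.
\end{proof}

The use of distinct labels to exclude other boundary degenerations goes back to Ekholm's admissible disks \cite{ekholm}. The proof also applies when the pair $(L_f,J)$ is moved along a boundary arc by a compactly supported Hamiltonian isotopy, since such an isotopy carries pure disks to pure disks.

\subsection{Cyclic Symmetry}\label{ssec:cyclic}

\begin{lem}\label{lem:cyclic}
The data may be chosen so that the polygon counts $b_k$ on $\pF$ satisfy \eqref{eq:ainf} and admit a cyclic pairing of dimension $n$, in which the summand of $x$ pairs only with that of $\bar x$.
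\end{lem}

\begin{proof}
For $i<j$, choose a path $J^{ij}_t$ from $J$ to $J$ that is regular for strips, and put $J^{ji}_t=J^{ij}_{1-t}$. For each cyclically ordered subset $\sigma\subset\nn$ of finite size at least three, consider the space of disks whose arcs are labeled by $\sigma$, with no distinguished puncture. The boundary strata of its compactification are products of the spaces for smaller cyclically ordered subsets. By induction on $|\sigma|$, choose regular families of almost complex structures that are consistent with gluing, as in \cite[\S9]{seidel:book}. No non-trivial rotation preserves the labels, so there is no equivariance condition to meet. We use the data of $\sigma$ for each of the $|\sigma|$ choices of output. Lemma~\ref{lem:analysis} gives \eqref{eq:ainf}.

Define $\omega$ by taking the trace of the composite of the two homomorphisms and using an isomorphism $o_x\otimes o_{\bar x}\cong\kk[-n]$, specified below. Then $\Phi=\omega(b_k\otimes1)$ counts the rigid polygons with $k+1$ given corners, each weighted by the trace of its boundary monodromy. Rotating the corners changes neither the polygons nor the traces. So $\Phi t=\Phi$ and $\omega t=-\omega$, at least up to sign. Granting the signs,
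\[
\omega(1\otimes b_k)=-\omega\,t\,(1\otimes b_k)=-\Phi\,t^{-1}=-\Phi,
\]
which is \eqref{eq:cyclic}. In characteristic $2$, the proof is complete.

For the signs, we use the orientation theory of \cite[\S\S11--13]{seidel:book} and \cite[Chapter 8]{fooo}; see \cite{aj} for immersions. We phrase it in terms of graded lines, so that every reordering carries its Koszul sign. The line $o_x$ is the determinant line of a Cauchy-Riemann operator on a half-plane. Its boundary condition is a path of graded Lagrangian subspaces joining the two tangent spaces at $x$, with a spin structure extending the given ones. For $\bar x$, use the reversed path. A spin structure on an oriented Lagrangian boundary condition over the closed disk orients the determinant line, compatibly with gluing. Gluing the two half-planes therefore gives a graded symmetric isomorphism $o_x\otimes o_{\bar x}\cong\kk[-n]$. After both factors are shifted, symmetry becomes $\omega t=-\omega$.

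Now let $u$ be a polygon with corners $c_s$ at boundary points $\zeta_s$, where we include the pure corners and read the output $y$ as $\bar y$. Capping all of the corners trivializes $\det D_u\otimes\bigotimes_s o_{c_s}$. The determinant of the tangent space to the space of polygons is
\[
\det D_u\otimes\bigotimes_sT_{\zeta_s}\partial D\otimes(\det\mathfrak{sl}_2\rr)^{-1}.
\]
If $u$ is rigid, this line is trivial, and so $u$ determines a trivialization of
\begin{equation}\label{eq:lines}
\bigotimes_s\bigl(o_{c_s}\otimes(T_{\zeta_s}\partial D)^{-1}\bigr)=\bigotimes_so_{c_s}[1]
\end{equation}
that does not single out any corner.

The sign of $u$ in $b_k$, or of a pure disk in Definition~\ref{defn:rep}, is obtained in the same way, but with the output uncapped and fixed, and with $\mathfrak{sl}_2\rr$ replaced by the stabilizer of the output. At a breaking, the stabilizer for the inner disk is exchanged for the position of the node and the gluing parameter, by the same rule at every breaking. This is why \eqref{eq:ainf} has only Koszul signs. By associativity of gluing, pairing the output with $\bar y$ recovers the trivialization of \eqref{eq:lines}, up to one overall sign determined by the orientations of $\partial D$, $\mathfrak{sl}_2\rr$, and the stabilizer. The elements $\varepsilon(a)$ are even after the shift, so they contribute no reordering signs. Hence $\Phi t=\Phi$.
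\end{proof}

\subsection{The Action Filtration and Quasi-Units}

Let $\mcp_+\subset\pF$ be spanned by the short and high corners, and let $\mcp_-\subset\mcp_+$ be spanned by the high corners. Put $\mcp_0=\mcp_+/\mcp_-$.

\begin{lem}\label{lem:filt}
The operations $b_k$ preserve $\mcp_+$, and $\mcp_-$ is an ideal in $\mcp_+$.
\end{lem}

\begin{proof}
In a transverse sequence, each index is adjacent to at most two inputs. By \eqref{eq:summable}, the short inputs have total action greater than $-2\delta$, however many there are. Apply \eqref{eq:stokes} with $\lambda=0$. If no input is low, then the output has action greater than $-2\delta$ and is not low. If some input is also high, then the output has action greater than $\ell-2\delta$ and is high.
\end{proof}

\begin{lem}\label{lem:units}
There are degree $0$ cocycles $e_{ij}\in\mcp_+(X_i,X_j)$ that act by homotopy equivalences on both sides in each of $\pF$, $\mcp_+$, and $\mcp_0$. Thus $\mcp_0\leftarrow\mcp_+\to\pF$ are morphisms of pre-categories.
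\end{lem}

\begin{proof}
Let $e_{ij}$ count polygons with no inputs whose boundary condition follows a generic path from $f_i$ to $f_j$ of length less than $3\delta$. It is a cocycle of degree $0$ by Lemma~\ref{lem:analysis}, and it lies in $\mcp_+$ by \eqref{eq:stokes}.

Glue this labeled disk to a triangle. Up to sign and homotopy, multiplication by $e_{ij}$ becomes the continuation map $\kappa:\pF(X_j,Y_m)\to\pF(X_i,Y_m)$, which counts strips with the same path along one side. Let $\kappa'$ be a continuation map for the reversed path. By gluing, $\kappa\kappa'$ and $\kappa'\kappa$ are homotopic to continuation maps for loops of length less than $6\delta$. Contract the loops in the convex set $\mcn$ and deform the remaining data to be translation invariant. The resulting continuation map counts only trivial strips, so it is the identity.

All of these maps and homotopies have $\lambda<7\delta$, so they lower action by less than $7\delta$. The three types of corners are separated in action by at least $98\delta$. The maps and homotopies therefore preserve $\mcp_+$ and $\mcp_-$. Multiplication on the other side is treated in the same way.
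\end{proof}

\section{Augmentation, Morse, and Fukaya Categories}\label{sec:cat}

We define our three categories by localization and then compare them with earlier constructions. The method is due to Abouzaid and Seidel; see \cite{gps}. Liu \cite{liu} used it to define $\Aug_+$ in higher dimensions over fields of characteristic $2$.

\subsection{The Three Categories}

\begin{defn}
The \dfn{augmentation}, \dfn{Morse}, and \dfn{Fukaya categories} of $\leg$ on the set $S$ are
\[
\Aug_+(\leg)=\mco(\mcp_+)[W^{-1}],\qquad\mcc(\leg)=\mco(\mcp_0)[W^{-1}],\qquad\mcf(\leg)=\mco(\pF)[W^{-1}].
\]
The morphisms in Lemma~\ref{lem:units} induce the na\"ive functors $\pi$ and $\jmath$.
\end{defn}

The objects $X_i$ are all isomorphic, and we write $X$ for any one of them. By Lemma~\ref{lem:compl}, the morphism complexes from $X$ to $Y$ are quasi-isomorphic to $\mcp_+(X_i,Y_j)$, $\mcp_0(X_i,Y_j)$, and $\pF(X_i,Y_j)$. We denote the first by $\Hom_+(X,Y)$. The third is the immersed Floer complex, and the next lemma identifies the second.

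\begin{lem}
For $X=(E,\varepsilon)$ and $Y=(E',\varepsilon')$, we have $H^*\mcc(X,Y)\cong H^*(\leg;\Hom(E,E'))$.
\end{lem}

\begin{proof}
By the continuation argument in Lemma~\ref{lem:units}, we may use the pushoffs of $sf$ and $0$, where $f$ is a generic Morse function, and a regular path $J_t$ close to $J$. As $s\to0$, strips between short corners have area $O(s)$. By \eqref{eq:stokes}, they have no pure corners, and by the mean value inequality, their derivatives tend uniformly to zero. They therefore lift to $D^*\leg$. The same estimate keeps the corresponding strips in $T^*\leg$ inside $D^*\leg$. So the complex is the Floer complex of a graph and the zero section in $T^*\leg$, which has the stated cohomology \cite{floer}.
\end{proof}

\subsection{Comparison with Earlier Definitions}

\begin{prop}\label{prop:compare}
\begin{enumerate}
\item Let $\leg\subset\rr^3$ and let $\kk$ have characteristic $2$. For suitable choices, the augmentation category of \cite{nrssz} and its quotient, the circle category of \cite{ms}, are completions of $\mcp_+$ and $\mcp_0$. The projection between them is quasi-equivalent to $\pi$.
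\item In any dimension, let $(g_a)$ be a pointwise strictly decreasing family in $\mcn$ in general position, indexed by $I'=\nn$ or $I'=-\nn$. Suppose that $J$ is regular for every finite union of the $\leg_{g_a}$. The DGAs of these unions define directed pre-categories $\mcp'_+\to\mcp'_0$. For generic $f_i$, the localization of this morphism at quasi-units is quasi-equivalent to $\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
If $f>g$, then the short and high corners from $\leg_f$ to $\leg_g$ are exactly the Reeb chords that start on $\leg_g$ and end on $\leg_f$. Along a decreasing sequence of functions, the $J$-holomorphic polygons with such inputs are thus the disks with one positive puncture on the union of the pushoffs.

(1) Use the standard complex structure on $\rr^2$ for all data. Non-constant polygons are then automatically regular, and the rigid ones are the immersed polygons with convex corners \cite[\S13]{seidel:book}. Let $f>0$ be the Morse function used in \cite{nrssz}. Set $f_i=c_if+c_i^2g$, where $c_i=2^{-i}c$ for a small $c>0$, and $dg\ne0$ at the critical points of $f$. Near such a point, strands $i$ and $j$ cross where $df+(c_i+c_j)dg=0$. Each strand therefore meets the others in monotone order, and the sign of $dg$ selects one of the two half twists with this property. Choose it to agree with \cite[\S4]{nrssz}. Then any $m$ of our pushoffs have the Lagrangian diagram of the $m$-copy. Hence $X_i\mapsto X$ defines a na\"ive, strictly unital functor from $\mco(\mcp_+)$ to the category of \cite{nrssz} that is an isomorphism on morphisms for $i<j$. It is a completion, as is its quotient by the high corners. Apply Lemma~\ref{lem:compl}(2).

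(2) Order $I'\sqcup\nn$ with $I'$ first. Choose consistent data for increasing sequences that are constant on $I'$, agree with our data on $\nn$, and are generic otherwise. Short corners within $I'$ have positive action, so the short inputs along an increasing sequence have total action greater than $-4\delta$. The proofs of Lemmas~\ref{lem:filt} and \ref{lem:units}, restricted to short and high corners, give directed pre-categories on $I'\sqcup\nn$. Their localizations are completions of the restrictions to $I'$ and to $\nn$, and Lemma~\ref{lem:compl}(2) applies again.
\end{proof}

Up to the order of composition, part (2) describes the type of model used in \cite{liu}.

\section{Proofs of the Main Theorems}\label{sec:proof}

We first prove Theorem~\ref{thm:main} and Corollary~\ref{cor:disp} over a field, and then deduce Theorem~\ref{thm:sharp}. The extension to rings follows by reduction to residue fields.

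\subsection{The Strong Structure}

\begin{proof}[Proof of Theorem~\ref{thm:main} over a field]
The reverse of a high corner is low. Thus $\omega$ pairs $\mcp_-$ trivially with $\mcp_+$, and its restriction to $\mcp_+$ descends to a perfect pairing $\omega_0$ on $\mcp_0$. By Lemma~\ref{lem:filt}, the equations \eqref{eq:cyclic} descend as well. So
\[
\mcq=\mcp_0\oplus\pF
\]
is a pre-category with the cyclic pairing $\omega_0\oplus(-\omega)$ of dimension $n$.

Embed $\mcp_+$ in $\mcq$ by $x\mapsto([x],x)$. An element $(v,w)\in\mcq$ annihilates the image if and only if $\omega_0(v,[x])=\omega(w,x)$ for all $x\in\mcp_+$. For high $x$, this says that $w$ has no low component. For short $x$, it then says that $v=[w]$. Hence $\mcp_+$ is Lagrangian.

By Lemma~\ref{lem:compl}(1), the categories $\Aug_+(\leg)$ and $\mcc(\leg)\oplus\mcf(\leg)$ are completions of $\mcp_+$ and $\mcq$, and $(\pi,\jmath)$ is compatible with the embedding. Proposition~\ref{prop:tool} finishes the proof.
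\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disp} over a field]
Let $\phi$ be a compactly supported Hamiltonian diffeomorphism with $\phi(L)\cap L=\emptyset$. By \eqref{eq:summable}, we have $\phi(L_j)\cap L_i=\emptyset$ for large $i$ and $j$. Move $(L_j,J)$ to $(\phi(L_j),\phi_*J)$ and back. The continuation argument shows that the identity of $\pF(X_i,Y_j)$ is homotopic to a map factoring through the zero complex. So $\mcf(\leg)$ has acyclic morphism complexes, and $\mcc(\leg)\oplus\mcf(\leg)\to\mcc(\leg)$ is a quasi-equivalence.
\end{proof}

\subsection{The Criterion}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We begin with a consequence of Definition~\ref{defn:cy}, valid for weak structures. A class $v\in H\mcb(FA,FA)$ comes from $H\mca(A,A)$ if and only if it vanishes in $H\cone(F)(A,A)$. By \eqref{eq:pair2}, this happens if and only if $\tau(v\cdot Fa)=0$ for all $a\in H\mca(A,A)$. Thus \emph{the image of $H\mca(A,A)$ is its own annihilator} under the perfect pairing \eqref{eq:pair1}. This proves that (b) implies (c).

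If (d) holds, then the identities of $H\mcf(\leg)$ vanish, and hence so do all of its morphisms. Then (a) follows from Theorem~\ref{thm:main}. Clearly (a) implies (b).

It remains to show that (c) implies (d). Fix $X$, put $R=H^*\Hom_+(X,X)$, and consider the unital algebra maps
\[
\pi:R\to H^*\mcc(X,X),\qquad\jmath:R\to H^*\mcf(X,X).
\]
Theorem~\ref{thm:main} gives a perfect pairing on the sum of the two targets. The summands are orthogonal, since their product is zero, and the image of $(\pi,\jmath)$ is its own annihilator. A class $v$ therefore annihilates $\pi(R)$ exactly when $(v,0)$ lies in that image. In other words,
\[
\pi(R)^\perp=\pi(\ker\jmath)\subset\pi(R).
\]
By (c), the two ends have the same dimension. So $1\in\pi(\ker\jmath)$, and $\ker\jmath$ contains an element $1+\nu$ with $\pi(\nu)=0$.

We claim that $\nu$ is nilpotent. Choose isomorphisms from $X$ to each $X_i$. These carry $\nu$ to classes in $H\mcp_+(X_i,X_{i+1})$ that vanish in $H\mcp_0$, and which are therefore represented by sums of high corners. By \eqref{eq:stokes}, the class $\nu^r$ is represented by corners of action at least $r\ell$. All of the pushoffs lie in one compact set, so there are no such corners when $r$ is large.

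It follows that $1+\nu$ is invertible. Thus $\jmath(1)=0$, and $H^*\mcf(X,X)=0$.
\end{proof}

\subsection{Coefficients in a Ring}\label{ssec:rings}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:disp} in general]
Let $\kk$ be a commutative ring. Section~\ref{sec:copies} uses only counts of polygons and explicit homotopies, so it applies without change. The categories, the Lagrangian embedding, and the contraction of $\pF$ in the displaceable case are all defined as before. We needed a field only to show that certain explicit chain maps are homotopy equivalences. These are $\iota_1$, the arrows in \eqref{eq:zigzag}, and the maps on morphism complexes and cyclic complexes induced by the quasi-equivalences used above. Let $Z$ be the cone of one of these maps.

Call a complex \dfn{semi-free} if it has an exhaustive well-ordered filtration whose successive quotients are free with zero differential. Such a complex is contractible if it is acyclic. The complexes in our pre-categories are semi-free by the action filtration. Filtering by weight or by word length shows that the complexes built from them, including $Z$, are semi-free too.

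Suppose first that $S$ is finite. The representations are then defined over a finitely generated subring $\kk_0\subset\kk$. All of our constructions commute with base change, so $Z=Z_0\otimes_{\kk_0}\kk$ with $Z_0$ semi-free. By the case of a field, the tensor product of $Z_0$ with each residue field of $\kk_0$ is acyclic. A complex over a Noetherian ring is acyclic if its derived tensor product with the residue field of every prime ideal is acyclic \cite[Lemma 2.12]{neeman}. We apply this to $Z_0$, regarded as a periodic complex when $\rho>0$. Thus $Z_0$ is contractible, and so is $Z$.

For general $S$, the complex $Z$ is the filtered colimit of the complexes for finite subsets of $S$. It is acyclic and semi-free, and hence contractible. All of the maps in question are therefore homotopy equivalences, and the proofs go through.
\end{proof}

\subsection{Relationship to Linear Duality}

Over a field, the cohomology of $0\to\mcp_+\to\mcq\to\mcq/\mcp_+\to0$ gives a duality sequence for any closed Legendrian in $P\times\rr$:
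\begin{multline*}
\cdots\to H^k\Hom_+(X,Y)\to H^k(\leg;\Hom(E,E'))\oplus H^k\mcf(X,Y)\\
\to H^{n-k}\Hom_+(Y,X)^*\to H^{k+1}\Hom_+(X,Y)\to\cdots.
\end{multline*}
When $\mcf(\leg)$ is acyclic, the pairing \eqref{eq:pair2} for $\pi$ identifies $H^{n-k}\Hom_+(Y,X)^*$ with $H^{k+1}\mcp_-(X_i,Y_j)$. By the proof of Proposition~\ref{prop:tool}, this identification is, up to sign, the connecting map of
\[
0\to\mcp_-\to\pF\to\pF/\mcp_-\to0.
\]
If $\leg_i$ is translated far above $\leg_j$, then every corner from $\leg_i$ to $\leg_j$ becomes a Reeb chord, and $\pF$ becomes the linearized complex of the separated $2$-copy. So the linear part of our structure is the duality map obtained from the separated $2$-copy, as in \cite{sabloff,eesa,ms}.

\begin{thebibliography}{99}

\bibitem{aj} M. Akaho and D. Joyce, \emph{Immersed Lagrangian Floer theory}, J. Differential Geom. \textbf{86} (2010).

\bibitem{bc} F. Bourgeois and B. Chantraine, \emph{Bilinearized Legendrian contact homology and the augmentation category}, J. Symplectic Geom. \textbf{12} (2014).

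\bibitem{bd} C. Brav and T. Dyckerhoff, \emph{Relative Calabi-Yau structures}, Compos. Math. \textbf{155} (2019).

\bibitem{cdgg} B. Chantraine, G. Dimitroglou Rizell, P. Ghiggini, and R. Golovko, \emph{Geometric generation of the wrapped Fukaya category of Weinstein manifolds and sectors}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024), arXiv:1712.09126.

\bibitem{cns} B. Chantraine, L. Ng, and S. Sivek, \emph{Representations, sheaves and Legendrian $(2,m)$ torus links}, J. Lond. Math. Soc. \textbf{100} (2019).

\bibitem{chen} Z. Chen, \emph{$A_\infty$ Sabloff duality via the LSFT algebra}, arXiv:2410.20523.

\bibitem{drl} G. Dimitroglou Rizell and N. Legout, \emph{Relative Calabi-Yau structure from acyclic Rabinowitz-Floer complexes of Legendrians}, in Mini-Workshop: Flavors of Rabinowitz Floer and Tate Homology, Oberwolfach Rep. \textbf{20} (2023), no.~4.

\bibitem{efimov} A. Efimov, \emph{A proof of the Kontsevich-Soibelman conjecture}, Sb. Math. \textbf{202} (2011).

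\bibitem{ekholm} T. Ekholm, \emph{Rational symplectic field theory over $\zz_2$ for exact Lagrangian cobordisms}, J. Eur. Math. Soc. \textbf{10} (2008).

\bibitem{eesa} T. Ekholm, J. Etnyre, and J. Sabloff, \emph{A duality exact sequence for Legendrian contact homology}, Duke Math. J. \textbf{150} (2009).

\bibitem{ees} T. Ekholm, J. Etnyre, and M. Sullivan, \emph{Legendrian contact homology in $P\times\rr$}, Trans. Amer. Math. Soc. \textbf{359} (2007).

\bibitem{floer} A. Floer, \emph{Witten's complex and infinite-dimensional Morse theory}, J. Differential Geom. \textbf{30} (1989).

\bibitem{fooo} K. Fukaya, Y.-G. Oh, H. Ohta, and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math., vol.~46, 2009.

\bibitem{ganatra} S. Ganatra, \emph{Cyclic homology, $S^1$-equivariant Floer cohomology and Calabi-Yau structures}, Geom. Topol. \textbf{27} (2023).

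\bibitem{gps} S. Ganatra, J. Pardon, and V. Shende, \emph{Covariantly functorial wrapped Floer theory on Liouville sectors}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{131} (2020).

\bibitem{ks:torus} M. Kontsevich and Y. Soibelman, \emph{Homological mirror symmetry and torus fibrations}, Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001.

\bibitem{ks:notes} M. Kontsevich and Y. Soibelman, \emph{Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry}, Homological mirror symmetry, Lecture Notes in Phys., vol.~757, Springer, 2009.

\bibitem{kl} C. Kuo and W. Li, \emph{Relative Calabi-Yau structure on microlocalization}, arXiv:2408.04085.

\bibitem{legout} N. Legout, \emph{Calabi-Yau structure on the Chekanov-Eliashberg algebra of a Legendrian sphere}, arXiv:2304.03014.

\bibitem{liu} H. Liu, \emph{Augmentation categories in higher dimensions}, arXiv:2508.06822.

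\bibitem{loday} J.-L. Loday, \emph{Cyclic homology}, Grundlehren Math. Wiss., vol.~301, Springer, 1992.

\bibitem{lo} V. Lyubashenko and S. Ovsienko, \emph{A construction of quotient $A_\infty$-categories}, Homology Homotopy Appl. \textbf{8} (2006).

\bibitem{ms} J. Ma and J. Sabloff, \emph{Weak relative Calabi-Yau structures for Legendrian contact homology}, arXiv:2509.02485.

\bibitem{neeman} A. Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992).

\bibitem{nrssz} L. Ng, D. Rutherford, V. Shende, S. Sivek, and E. Zaslow, \emph{Augmentations are sheaves}, Geom. Topol. \textbf{24} (2020).

\bibitem{sabloff} J. Sabloff, \emph{Duality for Legendrian contact homology}, Geom. Topol. \textbf{10} (2006).

\bibitem{seidel:book} P. Seidel, \emph{Fukaya categories and Picard-Lefschetz theory}, European Mathematical Society, 2008.

\bibitem{seidel:lef} P. Seidel, \emph{Fukaya $A_\infty$-structures associated to Lefschetz fibrations. I}, J. Symplectic Geom. \textbf{10} (2012).

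\end{thebibliography}

\end{document}
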